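# Large deviations of return times: countable alphabets and the role of periodic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuneo and Raquépas proved large deviation principles for waiting and return times of decoupled measures on finite alphabets. For return times they assumed in addition a periodic approximation property. We extend their principles to countable alphabets, with no entropy or moment condition. We prove that on a finite alphabet periodic approximation is automatic when the decoupling gaps and constants are bounded, in particular for every ψ-mixing measure. This is sharp: with gap 1 and constants diverging arbitrarily slowly, the return-time principle can fail. We also show that all three principles can fail for a weak Gibbs measure.

## 1. Introduction

### 1.1 Setting

Let $A$ be a finite or countably infinite alphabet and $T$ the shift on $A^{\mathbb N}$. Let $P,Q$ be shift-invariant probability measures with $n$-letter marginals $P_n,Q_n$. We write $P(u)=P([u])$ for a word $u$.

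For $u\in A^n$ let $h_u(y)=\inf\{k\ge1: y_k^{k+n-1}=u\}$. With $u=x_1^n$, the waiting time, nonoverlapping return time and return time are
$$W_n(x,y)=h_u(y),\qquad V_n(x)=h_u(T^nx),\qquad R_n(x)=h_u(Tx).$$
We consider $W_n$ under $\Pr=P\otimes Q$, and $V_n,R_n$ under $P$. The *pressure* of such a sequence $X_n$ is $\alpha\mapsto\lim\frac1n\log E X_n^\alpha$. "LDP" means the full large deviation principle at speed $n$, with a lower semicontinuous (lsc) rate function that need not be good. A star denotes the Legendre–Fenchel transform.

Fix integers $0\le\tau_n=o(n)$ and constants $1\le C_n=e^{o(n)}$. The following conditions are required for all $n$, all $u\in A^n$ and all words $v$.

- **(UD)** $P([u]\cap T^{-n-\tau_n}[v])\le C_nP(u)P(v)$.
- **(SLD)** Some word $\xi$ with $|\xi|\le\tau_n$ satisfies $P(u\xi v)\ge C_n^{-1}P(u)P(v)$.
- **(JSLD)** The inequality in SLD holds for $P$ and for $Q$ with the same $\xi$.

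In [CR], UD is defined for each gap word separately. On a finite alphabet this is equivalent to the form above [CR, App. B.1].

Put $\gamma=\limsup\frac1n\log\sup_{u\in A^n}P(u)$. *Periodic approximation* is the following condition.

- **(PA)** For each $\varepsilon>0$, some word $w$ satisfies $\liminf_r\frac1{r|w|}\log P(w^r)\ge\gamma-\varepsilon$.

When the limit exists, define
$$q(\alpha)=\lim_n\frac1n\log\sum_{u\in A^n,\ P(u)>0}P(u)Q(u)^{-\alpha},\qquad I=q^*,$$
$$I_W(s)=\inf_{r\ge s}\{r-s+I(r)\}\quad(s\ge0),\qquad I_W(s)=\infty\quad(s<0).$$

### 1.2 Previous results

For equilibrium states of regular potentials, large deviations on a restricted interval were obtained in [CGS, CU, AACG]. The strongest result I know is due to Cuneo and Raquépas [CR, Theorems A–C], building on [CJPS].

They assume that $A$ is finite, that $P_n\ll Q_n$ for all $n$, that JSLD holds, and that both measures satisfy UD. They prove the LDP with rate $I_W$ for $\frac1n\log W_n$ and, when $Q=P$, for $\frac1n\log V_n$. Assuming PA as well, they prove the LDP for $\frac1n\log R_n$, with the value $I_W(0)$ replaced by $-\gamma$. They compute the three pressures, and observe that PA is automatic when $\tau_n\equiv0$.

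They leave three questions open.

1. Do the results extend to countable alphabets? They expect that further assumptions are needed (§1.1).
2. Can PA be dropped (§4.2)? They do not obtain it even for ψ-mixing measures (App. B.4).
3. Do the three LDPs hold for weak Gibbs measures (§2.4)?

On countable alphabets, LDPs for empirical measures of Gibbs states are known [Ta], but I know of no full LDP for return times.

### 1.3 New results

**Theorem 1.** *Let $A$ be finite or countably infinite. Assume that $P_n\ll Q_n$ for all $n$, that JSLD holds, and that $Q$ satisfies UD.*

*(a) The limit $q$ exists in $(-\infty,\infty]$, and $-\frac1n\log Q(x_1^n)$ satisfies the LDP under $P$ with rate $I$. The sequence $\frac1n\log W_n$ satisfies the LDP with the convex rate $I_W$, and $W_n$ has pressure $\max\{q(\alpha),q(-1)\}$.*

*(b) If $Q=P$, then $V_n$ has the same LDP and pressure.*

*(c) Let $Q=P$ and $\delta_n=\frac1n\log P(R_n\le2n)$. All limit points of $\delta_n$ lie in $[q(-1),\gamma]$. The sequence $\frac1n\log R_n$ satisfies an LDP if and only if $\delta_n$ converges. If $\delta_n\to\delta$, the rate is*
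$$I_R(0)=-\delta,\qquad I_R(s)=I_W(s)\quad(s\ne0),$$
*and the pressure is $\max\{q(\alpha),\delta\}$. Under PA, $\delta_n\to\gamma$.*

This contains the LDPs and pressure formulas of [CR]. It removes the finiteness of $A$ and, in (a), the assumption UD on $P$. (For finite $A$, a version of the sufficiency in (c) is remarked in [CR, §4.2].) The rates are good whenever $q(\alpha)<\infty$ for some $\alpha>0$.

Theorem 1 applies to every i.i.d. sequence on $\mathbb N$, even of infinite entropy. It also applies to continued-fraction digits under the Gauss measure, where $\tau_n\equiv0$ and $I_R(0)=2\log\frac{1+\sqrt5}2$.

Call $P$ *quasi-multiplicative* if there are a finite set of words $\Xi$ and a constant $C\ge1$ such that, for all nonempty $u,v$,
$$C^{-1}P(u)P(v)\le\max_{\xi\in\Xi}P(u\xi v)\le CP(u)P(v).\tag{1.1}$$

**Theorem 2 (closing lemma).** *If $P$ is quasi-multiplicative, there are $c>0$ and a set $\mathcal Z$ of at most $|\Xi|^2$ words with the following property. For every nonempty word $z$, some $\zeta\in\mathcal Z$ satisfies*
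$$P\big((z\zeta)^{r-1}z\big)\ge(cP(z))^r\qquad\text{for all }r\ge1.$$
*In particular, PA holds.*

*On a finite alphabet, UD and SLD with bounded $\tau_n$ and $C_n$ imply (1.1). Hence all of [CR, Theorem C] holds for such measures without assuming PA. This includes every ψ-mixing measure.*

The boundedness of $C_n$ cannot be relaxed.

**Theorem 3.** *Let $1\le c_n\to\infty$. There is a fully supported invariant measure on four letters that satisfies UD and SLD with $\tau_n\equiv1$ and $C_n=O(\min\{n,c_n\})$, and for which $\frac1n\log R_n$ satisfies no LDP. In particular, PA fails.*

An invariant measure is *weak Gibbs* if $\log P(x_1^n)=\sum_{i<n}\varphi(T^ix)+o(n)$ uniformly in $x$, for some continuous $\varphi$.

**Theorem 4.** *There is an invariant weak Gibbs measure $P=Q$ on $\{0,1\}^{\mathbb N}$ for which none of $\frac1n\log W_n$, $\frac1n\log V_n$, $\frac1n\log R_n$ satisfies an LDP.*

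## 2. Preliminaries

Put $N_n=n+\tau_n$ and $K_n=(\tau_n+1)C_n$. Let the event $E$ depend on the first $n$ letters, and let $B$ be Borel. An inequality between two finite measures that holds on all cylinders holds on all Borel sets. So UD gives
$$P(E\cap T^{-n-\ell}B)\le C_nP(E)P(B)\quad\text{for all }\ell\ge\tau_n.\tag{2.1}$$
Likewise SLD gives $\sum_{\ell\le\tau_n}P(E\cap T^{-n-\ell}B)\ge C_n^{-1}P(E)P(B)$, and hence
$$P(E\cap T^{-n-\ell}B)\ge K_n^{-1}P(E)P(B)\quad\text{for some }0\le\ell\le\tau_n.\tag{2.2}$$
The hypotheses survive an increase of $\tau_n$ and $C_n$, so we take both sequences nondecreasing.

We use Varadhan's lemma in the following form. Suppose $Y_n\ge0$ satisfies the LDP with rate $J$, and $\phi$ is continuous on $[0,\infty)$. Then $\liminf\frac1n\log Ee^{n\phi(Y_n)}\ge\sup(\phi-J)$. If $\phi$ is bounded above, the limit exists and equals this supremum. Goodness is not needed: for the upper bound, split into $\{\phi\le-M\}$ and finitely many closed sets $\{j\varepsilon\le\phi\le(j+1)\varepsilon\}$.

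The next lemma replaces exponential tightness.

**Lemma 5.** *Let $J^\pm:\mathbb R\to[0,\infty]$ be lsc, with $\min(J^-,J^+)\equiv0$, $J^-(+\infty)=0$ and $J^+(-\infty)=0$. Suppose that for all $s$,*
$$\limsup\tfrac1n\log P(Y_n\le s)\le-J^-(s),\qquad\limsup\tfrac1n\log P(Y_n\ge s)\le-J^+(s).$$
*Then the large deviation upper bound holds for all closed sets, with rate $\max(J^-,J^+)$.*

*Proof.* Let $\Gamma$ be closed and $0<\beta<\inf_\Gamma\max(J^-,J^+)$. The disjoint open sets $\{J^->\beta\}$ and $\{J^+>\beta\}$ split $\Gamma$ into two closed parts. The first is bounded above, so it is empty or has a maximum $a$. The second is empty or has a minimum $b$. Apply the tail bounds at $a$ and $b$. ∎

## 3. The information function

Assume the hypotheses of Theorem 1. Put $L(u)=-\log Q(u)$, $L_n=L(x_1^n)$ and $Z_n=L_n/n$. All words in this section have positive $P$-measure, so $L$ is finite. Note that $L(v)\le L(w)$ when $v$ is a factor of $w$.

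As in [CJPS], we concatenate blocks. On an infinite alphabet we have only one-sided control of what a block adds to $L$. We compensate by choosing the blocks adaptively.

### 3.1 Trees of words

For each $u,v$ fix a connector $\xi$ as in JSLD and write $u*v=u\xi v$. If $v$ is empty, put $u*v=u$. For $|u|=m$,
$$P(u*v)\ge C_m^{-1}P(u)P(v),\qquad0\le L(u*v)-L(v)\le L(u)+\log C_m.\tag{3.1}$$
For $|u|=N_m$, inequality (2.1) for $Q$ gives
$$L(u*v)-L(v)\ge L(u_1^m)-\log C_m.\tag{3.2}$$

Fix one or two finite sets, each consisting of words of a single length. Given $n$, grow a tree from the empty word as follows. At a node $v$ with $|v|<n$, choose one of the sets, say $F\subset A^m$, and an integer $\ell\le\tau_m$. The children of $v$ are the words $u*v$, $u\in F$, whose connector has length $\ell$. Nodes of length at least $n$ are the leaves.

Along each edge, the length and $L$ increase by at most an integer $H$ independent of $n$. For a leaf $w$, let $\hat w$ be its suffix of length $n$. The parent of $w$ is a suffix of $\hat w$, so $0\le L(w)-L(\hat w)\le H$.

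Siblings are distinct words of equal length, so no leaf is a suffix of another. The events "$w$ occurs ending at position $n+H$" are therefore disjoint. By invariance, for any $f\ge0$,
$$\sum_{w\text{ leaf}}P(w)f(\hat w)\le Ef(x_1^n).\tag{3.3}$$

**Lemma 6.** *Let $s\ge0$ and $\varepsilon,\beta>0$. Let $F^\pm\subset A^{m_\pm}$ be finite, with $P(F^\pm)\ge K_{m_\pm}e^{-\beta m_\pm}$. Suppose that for every $v$ the ratio*
$$\frac{L(u*v)-L(v)}{|u*v|-|v|}$$
*is at most $s+\varepsilon$ for $u\in F^-$, and at least $s-\varepsilon$ for $u\in F^+$. Then*
$$\liminf\tfrac1n\log P(|Z_n-s|\le2\varepsilon)\ge-\beta.$$

*Proof.* Put $D(v)=L(v)-s|v|$. At $v$, use $F^-$ if $D(v)>0$ and $F^+$ otherwise. Each edge changes $D$ by at most $H'=(1+s)H$. If $D(v)>0$, every child $v'$ satisfies
$$-H'\le D(v')\le D(v)+\varepsilon(|v'|-|v|).$$
The other case is symmetric. By induction, $|D(v)|\le\varepsilon|v|+H'$ at every node.

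If the set used at $v$ has words of length $m$, then by (3.1) and the pigeonhole principle we can choose $\ell$ so that the children have total $P$-mass at least $e^{-\beta m}P(v)$. Hence $\sum_{w\text{ leaf}}P(w)e^{\beta|w|}\ge1$. Now (3.3) gives
$$P\big(|L_n-sn|\le\varepsilon n+O(1)\big)\ge e^{-\beta(n+H)}.\qquad∎$$

### 3.2 The LDP for $Z_n$

Define
$$J^-(s)=-\lim_{\varepsilon\downarrow0}\limsup_n\tfrac1n\log P(Z_n\le s+\varepsilon),$$
$$J^+(s)=-\lim_{\varepsilon\downarrow0}\limsup_n\tfrac1n\log P(Z_n\ge s-\varepsilon).$$
These functions are lsc, respectively nonincreasing and nondecreasing, and their minimum is $0$. For now *define* $I=\max(J^-,J^+)$, which is infinite on $(-\infty,0)$. We show in §3.3 that $I=q^*$.

*Lower bound.* Let $\beta>I(s)$ and $\varepsilon>0$. For arbitrarily large $m$ we have $P(Z_m\le s+\varepsilon/2)>K_me^{-\beta m}$. Let $F^-\subset A^m$ be a finite part of this event that retains the inequality.

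Similarly, for arbitrarily large $m$ there is a finite $F^+\subset A^{N_m}$, of mass at least $K_{N_m}e^{-\beta N_m}$, on which $L(u_1^m)\ge(s-\varepsilon/2)m$. By (3.1) and (3.2), Lemma 6 applies once both lengths are large. This proves the lower bound.

*Upper bound.* Given $\beta>0$, choose $m$ with $K_me^{-\beta m}<1$ and a finite $F\subset A^m$ of at least that mass. Lemma 6 applies with $F^\pm=F$, $s=0$ and $\varepsilon$ large. It gives $J^-(2\varepsilon)\le\beta$, so $J^-(+\infty)=0$. Also $J^+=0$ on $(-\infty,0]$. Lemma 5 now gives the upper bound. In particular, $\inf I=0$.

*Convexity.* First, $J^-(s)=\inf_{r\le s}I(r)$. Indeed, $I\ge J^-(s)$ on $(-\infty,s]$. If $J^+(s)=0$, equality holds at $s$. If $J^+(s)>0$, then $J^-(s)=0$, and $\inf I=0$ must be approached to the left of $s$. Symmetrically, $J^+(s)=\inf_{r\ge s}I(r)$. By the lower bound, we may therefore replace $\limsup$ by $\liminf$ in the definitions of $J^\pm$.

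Let $E_i=\{Z_n\le s_i+\varepsilon\}$ for $i=1,2$. Joining their words by $*$ and fixing the connector length gives
$$P\big(L_{2n}\le n(s_1+s_2+2\varepsilon)+\log C_n\big)\ge K_n^{-1}P(E_1)P(E_2).$$
Now let $E_i=\{Z_n\ge s_i-\varepsilon\}$. Use (2.2) for $P$ with $B=T^{-\tau_n}E_2$, and (2.1) for $Q$. This gives
$$P\big(L_{2N_n}\ge n(s_1+s_2-2\varepsilon)-\log C_n\big)\ge K_n^{-1}P(E_1)P(E_2).$$
Thus $J^\pm$ are midpoint convex. Being lsc, they are convex, and so is $I$.

### 3.3 Exponential moments

We claim that $\frac1n\log Ee^{\alpha L_n}\to I^*(\alpha)$. Varadhan's lemma gives this for $\alpha\le0$, and gives the lower bound for $\alpha>0$.

Let $\alpha>0$. Fix $m$ and a finite $F\subset A^{N_m}$, and put
$$\Theta=K_{N_m}^{-1}C_m^{-\alpha}\sum_{u\in F}P(u)e^{\alpha L(u_1^m)},\qquad\lambda=\frac{\log\Theta}{N_m+\tau_{N_m}}.$$
We show that $\lambda\le I^*(\alpha)$. Since $I^*(\alpha)\ge0$, we may assume $\lambda\ge0$.

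Grow the tree using $F$. By (3.1) and (3.2), we can choose $\ell$ at each node so that the total weight $P(v)e^{\alpha L(v)-\lambda|v|}$ does not decrease from a parent to its children. Hence $\sum_{w\text{ leaf}}P(w)e^{\alpha L(w)}\ge e^{\lambda n}$. Every leaf has $L(w)\le Hn$, so (3.3) gives
$$Ee^{n\alpha\min(Z_n,H)}\ge e^{\lambda n-\alpha H}.$$
Varadhan's lemma yields $\lambda\le I^*(\alpha)$. Letting $F$ exhaust the words of positive measure, we obtain
$$\log Ee^{\alpha L_m}\le(N_m+\tau_{N_m})I^*(\alpha)+\log(K_{N_m}C_m^\alpha).$$
This proves the claim. So $q=I^*$ exists, and $I=q^*$ because $I$ is convex and lsc.

## 4. Proof of Theorem 1

Put $\Lambda_n=N_nK_n=e^{o(n)}$. The first estimate below follows [Ko] and [CR, §3.1]. The corresponding pointwise lower bound in [CR] uses UD. Here it follows from SLD alone.

**Lemma 7.** *Let $Q$ satisfy SLD, and let $u\in A^n$ with $p=Q(u)>0$. For $t\ge0$,*
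$$Q(h_u>t)\le\exp(1-tp/\Lambda_n).$$
*Moreover $Q(h_u=k)\le p$ for all $k\ge1$, and $Q(h_u=k)\ge p/(8\Lambda_n)$ if $kp\le1/4$.*

*Proof.* Let $B_k=\{h_u>k\}$. By (2.2), for some $\ell\le\tau_n$ the set $[u]^c\cap T^{-n-\ell}B_k$ has measure at most $(1-p/K_n)Q(B_k)$. Its preimage under $T^{\tau_n-\ell}$ contains $B_{k+N_n}$. Iterating gives $Q(h_u>t)\le(1-p/K_n)^{\lfloor t/N_n\rfloor}$, which implies the first bound.

Since $\{h_u=k+1\}\subset T^{-1}\{h_u=k\}$, the sequence $Q(h_u=k)$ is nonincreasing. Its first term is $p$. With $t=2\Lambda_n/p$ we get
$$\tfrac12\le Q(h_u\le t)\le kp+t\,Q(h_u=k),$$
which gives the last bound. ∎

### 4.1 Upper bounds for $W_n$ and $V_n$

Put $G(s)=\infty$ for $s<0$. For $s\ge0$ put
$$G(s)=\inf_r\{(r-s)_++I(r)\}=\min\{J^-(s),I_W(s)\}.$$
On $[0,\infty)$ this function is nonincreasing and 1-Lipschitz, with $G(0)=I_W(0)=-q(-1)$.

We have $I_W=\max(G,J^+)$. To see this, let $s\ge0$. If $J^+(s)>0$, then $I=J^+$ on $[s,\infty)$, so $I_W(s)=J^+(s)$ and $G(s)=0$. If $J^+(s)=0$, then $I_W(s)\le I(s)=J^-(s)$, so $G(s)=I_W(s)$. In particular $I_W$ is lsc. It is convex as a partial infimum of a jointly convex function.

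Lemma 7 gives
$$\Pr(W_n\le e^{ns})\le Ee^{-n(Z_n-s)_+},$$
$$\Pr(W_n\ge e^{ns})\le P(Z_n\ge s-\varepsilon)+\exp\big(1-e^{n\varepsilon}/(2\Lambda_n)\big).$$
So $\frac1n\log W_n$ satisfies the hypotheses of Lemma 5 with the pair $(G,J^+)$. This proves its upper bound.

Now let $Q=P$, and put $U_n(x)=h_u(T^{N_n}x)$ with $u=x_1^n$. By (2.1),
$$P(U_n\in S)\le C_n\Pr(W_n\in S)\quad\text{for every set }S.\tag{4.1}$$
We have $V_n\le U_n+\tau_n$, with equality unless $V_n\le\tau_n$. Applying (2.1) to the prefix of length $n-\tau_n$ and its repetition gives
$$P(V_n\le\tau_n)\le\tau_nC_n\sum_{|v|=n-\tau_n}P(v)^2\le e^{-nG(0)+o(n)}.$$
Consequently both $V_n$ and $V_n+n-1$ satisfy the tail bounds with $(G,J^+)$, and hence the upper bound with rate $I_W$.

### 4.2 Lower bounds

For each integer $k\ge1$, Lemma 7 gives
$$\Pr(k\le W_n<2k)\ge\frac k{8\Lambda_n}E\big[e^{-L_n};\ e^{L_n}\ge8k\big].$$
Let $0<t<s\le r$ and $k=\lceil e^{nt}\rceil$. Restricting $Z_n$ to small neighbourhoods of $r$ shows that the right side has lower exponential rate at least $t-r-I(r)$. Optimize over $r\ge s$ and let $t\uparrow s$. This gives the lower bound for $W_n$ at every $s>0$.

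When $Q=P$, we transfer this to return times as in [CR, §3.2]. For each $u\in A^n$, use (2.2) to choose $\ell$ such that
$$E_u=[u]\cap T^{-n-\ell}\{k\le h_u<2k\}$$
has measure at least $K_n^{-1}P(u)P(k\le h_u<2k)$. For $x\in E_u$, let $j$ be the last position $\le n+\ell$ at which $u$ starts. Then $k\le R_n(T^{j-1}x)\le2k+N_n$. The sets $E_u$ are disjoint and $j\le N_n$, so
$$P(k\le R_n\le2k+N_n)\ge\Lambda_n^{-1}\Pr(k\le W_n<2k).$$
Moreover,
$$R_n\le V_n+n-1,\quad\text{with equality if }R_n\ge n.\tag{4.2}$$
This gives the lower bounds for $R_n$ and $V_n$ at every $s>0$.

At $s=0$, use $\Pr(W_n=1)=Ee^{-L_n}$ and, by SLD,
$$P(V_n\le\tau_n+1)\ge C_n^{-1}\sum_{u\in A^n}P(u)^2=e^{nq(-1)+o(n)}.\tag{4.3}$$
The LDPs in (a) and (b) are now proved.

### 4.3 Return times at the origin

By (4.2) and (4.3), $\liminf\delta_n\ge q(-1)$. On $\{R_n=j\}$, the word $x_1^j$ determines $x_{j+1}^{j+n}$. For $j\le2n$, (2.1) therefore gives
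$$P(R_n=j)\le C_{2n}\sup_{|v|=n-\tau_{2n}}P(v).$$
Hence $\limsup\delta_n\le\gamma$. Since $[w^{\lceil n/|w|\rceil+1}]\subset\{R_n\le|w|\}$, PA implies $\delta_n\to\gamma$.

Fix $\varepsilon>0$. Using $G(\varepsilon)\ge-q(-1)-\varepsilon$, we get for large $n$
$$e^{n\delta_n}\le P(R_n\le e^{n\varepsilon})\le e^{n\delta_n}+P(V_n\le e^{n\varepsilon})\le e^{n(\delta_n+\varepsilon)+o(n)}.$$
If an LDP holds with some rate $I'$, letting $\varepsilon\downarrow0$ shows that $\delta_n\to-I'(0)$.

Conversely, suppose $\delta_n\to\delta$. Then $-\delta\le I_W(0)$, so $I_R$ is lsc, and the lower bound holds at $0$. For the upper bound, let $\Gamma$ be closed. The event $\{R_n<n\}$ contributes at most $e^{n\delta_n}$, and contributes nothing for large $n$ if $0\notin\Gamma$. On its complement, use (4.2) and the upper bound for $V_n+n-1$.

### 4.4 Pressures

Let $X_n$ be one of the three sequences, and let $I_X\le I$ be its rate. For $\alpha\le0$, Varadhan's lemma gives the pressure $I_X^*(\alpha)$. For $\alpha>0$ it gives the lower bound.

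For the upper bound when $\alpha>0$, integrating Lemma 7 gives $EW_n^\alpha\le c_\alpha\Lambda_n^\alpha Ee^{\alpha L_n}$. By (4.1) and $V_n,R_n\le N_nU_n$, in all three cases
$$\limsup\tfrac1n\log EX_n^\alpha\le q(\alpha)=I^*(\alpha)\le I_X^*(\alpha).$$
Finally,
$$I_W^*(\alpha)=\sup_{r\ge s\ge0}\{(\alpha+1)s-r-I(r)\}=\max\{q(\alpha),q(-1)\},$$
because it suffices to take $s\in\{0,r\}$. Since $\delta\ge q(-1)$, we get $I_R^*=\max\{I_W^*,\delta\}=\max\{q,\delta\}$. ∎

## 5. Proof of Theorem 2

The argument is a weighted analogue of Bertrand's construction of a synchronizing word in a subshift with specification [Be]. For $P(u),P(v)>0$, put
$$a_\xi(u,v)=\frac{P(u\xi v)}{P(u)P(v)}.$$
For words of positive measure, define
$$u'\preceq_\theta u\iff\frac{P(u'y)}{P(u')}\le\theta\,\frac{P(uy)}{P(u)}\ \text{ for all words }y,$$
$$v'\sqsubseteq_\theta v\iff\frac{P(yv')}{P(v')}\le\theta\,\frac{P(yv)}{P(v)}\ \text{ for all words }y.$$
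If $u'\preceq_\theta u$ and $v'\sqsubseteq_{\theta'}v$, then $a_\xi(u',v')\le\theta\theta'a_\xi(u,v)$ for every $\xi$.

**An extremal pair.** Let $d=|\Xi|$. Define $\varepsilon_d=C^{-1}$ and $\varepsilon_j=C^{-9}\varepsilon_{j+1}^2$ for $0\le j<d$.

Let $j$ be the largest integer for which there are nonempty words $u,v$ of positive measure and a set $S\subset\Xi$ with $|S|=j$ such that $a_\eta(u,v)<\varepsilon_j$ for all $\eta\in S$. The value $j=0$ always qualifies, and $j<d$ by (1.1).

Fix such $u,v,S$, pick $\xi\in\Xi\setminus S$, and put $\varepsilon=\varepsilon_{j+1}$. We claim that
$$u'\preceq_{C^5/\varepsilon}u\ \text{ and }\ v'\sqsubseteq_{C^4}v\quad\Longrightarrow\quad a_\xi(u',v')\ge\varepsilon.\tag{5.1}$$
Indeed, $a_\eta(u',v')<C^9\varepsilon_j/\varepsilon=\varepsilon$ for all $\eta\in S$. If also $a_\xi(u',v')<\varepsilon$, the set $S\cup\{\xi\}$ would contradict the maximality of $j$.

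**Closing a word.** We may assume $P(z)>0$. By (1.1), there are $\eta,\eta'\in\Xi$ such that $b=v\eta z\eta'u$ satisfies
$$P(b)\ge C^{-2}P(v)P(z)P(u).$$
The upper bound in (1.1) gives
$$P(by)\le C^2P(v)P(z)P(uy),\qquad P(yb)\le C^2P(yv)P(z)P(u).$$
Hence $b\preceq_{C^4}u$ and $b\sqsubseteq_{C^4}v$.

Set $b_1=b$ and $b_{r+1}=b_r\xi b$. We show by induction that $P(b_r)>0$ and $b_r\preceq_{C^5/\varepsilon}u$. This holds for $r=1$. If it holds for $r$, then (5.1) gives
$$P(b_{r+1})\ge\varepsilon P(b_r)P(b).\tag{5.2}$$
Since $P(b_{r+1}y)\le CP(b_r)P(by)$, we get $b_{r+1}\preceq_{C/\varepsilon}b$. Together with $b\preceq_{C^4}u$, this completes the induction.

Thus (5.2) holds for all $r$. Put $\zeta=\eta'u\xi v\eta$, which takes at most $d^2$ values. The word $(z\zeta)^{r-1}z$ is a factor of $b_r$, so the claimed bound holds with $c=\varepsilon C^{-2}P(u)P(v)$.

For $w=z\zeta$ it follows that
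$$\liminf_r\frac{\log P(w^r)}{r|w|}\ge\frac{\log(cP(z))}{|z|}.$$
The right side is arbitrarily close to $\gamma$ for suitable long $z$. This is PA.

**Bounded decoupling.** Let $A$ be finite, and let UD and SLD hold with constants $\tau$ and $C$. Take $\Xi=\{\xi:\tau\le|\xi|\le2\tau\}$. The upper bound in (1.1) follows from (2.1). For the lower bound, choose $y\in A^\tau$ with $P(yv)\ge|A|^{-\tau}P(v)$, and apply SLD to $u$ and $yv$. Finally, ψ-mixing measures satisfy UD and SLD with bounded gaps and constants [CR, App. B.4]. ∎

## 6. Proof of Theorem 3

We perturb an i.i.d. sequence by penalizing periodic stretches at a sparse sequence of scales. A priority rule between scales ensures that one connecting letter avoids all large penalties at once.

### 6.1 Construction

Let $A=\{0,1,2,3\}$ and $\pi=(\frac13,\frac13,\frac16,\frac16)$. We also write $\pi$ for the product measure. For $b\in A$, let $\pi^b$ be obtained by halving $\pi(b)$ and scaling up the other three probabilities proportionally. Then $\frac12\pi\le\pi^b\le2\pi$.

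Put $r_0=p_0=p_{-1}=0$, $r_1=1$, and $p_k=1000\cdot2^kr_k$ for $k\ge1$. Choose $r_{k+1}>p_k$ so large that $4^{14p_k}\le\min\{n,c_n\}$ for all $n>r_{k+1}$.

We use an elementary fact. If $|y|=2p$, at most one letter $a$ makes $ya$ have a period $\le p$. Indeed, if $ya$ and $ya'$ have periods $i,j\le p$, then
$$a=y_{2p+1-i}=y_{2p+1-i-j}=y_{2p+1-j}=a'.$$
The same holds for $ay$.

Consider a finite word written at consecutive integer times. For $k\ge1$, let $S_k$ be the set of times $t$ such that the $6p_k$ letters preceding $t$ exist and have a period $\le p_k$. At such a time a unique *predicted letter* continues the period.

Call $t\in S_k$ a *$k$-break* if $x_t$ is not the predicted letter. If $t\in S_k$ is not a break, then $t+1\in S_k$. By the fact above,
$$\text{if $t$ is a $k$-break, then }\ t+1,\dots,t+4p_k\notin S_k.\tag{6.1}$$

At time $t$, say that scale $k$ is

- *alert* if $[t-r_k,t]$ meets $S_k$;
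- *armed* if $[t-r_k,t]\subset S_k$;
- *active* if it is armed and no smaller scale is alert.

These notions depend only on the letters before $t$, and at most one scale is active.

Start at time $1$ with empty history. Draw $x_t$ from $\pi^b$ if some scale is active and predicts $b$, and from $\pi$ otherwise. Let $\Phi$ be the resulting law on $A^{\mathbb N}$. It need not be invariant.

### 6.2 Decoupling

For $r_k<n\le r_{k+1}$ put $D_n=16\cdot4^{7p_{k-1}}$. Then $D_n^2\le256\min\{n,c_n\}$.

**Lemma 8.** *For $u\in A^n$ and any word $v$, possibly empty,*
$$\Phi(vu)\le D_n\Phi(v)\Phi(u),\qquad\max_{a\in A}\Phi(vau)\ge D_n^{-1}\Phi(v)\Phi(u).$$

*Proof.* Let $r_k<n\le r_{k+1}$. If $k=0$, ignore the statements about scale $k$ below. Place $u$ at times $1,\dots,n$. We compare the *fresh run*, which has empty history, with a run that has a history at times $\le0$.

*Scales below $k$.* At times $t>7p_{k-1}$, these have the same status and prediction in both runs. The earlier steps contribute a likelihood ratio between $4^{-7p_{k-1}}$ and $4^{7p_{k-1}}$. It remains to compare the later steps.

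*Scales above $k$.* These are never alert in the fresh run. Consider the other run and $j>k$, so that $r_j\ge n$. If $j$ is armed somewhere in $[1,n]$, then $0\in S_j$. If $0\in S_j$, then $j$ is alert throughout $[1,n]$. So the only such scale that can be active in $[1,n]$ is
$$j_*=\min\{j>k:0\in S_j\},$$
if this exists. Note that $j_*$ depends only on the letters at negative times.

*Upper bound.* Take the history $v$. At $t>7p_{k-1}$, a scale active in the fresh run is also active with the history, and predicts the same letter. So a step has likelihood ratio greater than $1$ only at a break of a scale that is active with the history but not in the fresh run. Such a step has ratio at most $2$.

This scale must be $j_*$ or $k$. By (6.1), $j_*$ has at most one break in $[1,n]$. Whether $k$ is armed can differ between the runs only for $t\le7p_k$, an interval containing at most two $k$-breaks. The total extra factor is at most $8$.

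*Lower bound.* Take the history $va$, with $a$ at time $0$. Choose $a$ different from each of the following letters, when they exist:

1. the letter predicted by $j_*$ at time $0$;
2. the letter that would give $x_{-2p_k}^0$ a period $\le p_k$;
3. the letter that would give $x_0^{2p_k}$ a period $\le p_k$.

This is possible because $|A|=4$. By (6.1), $j_*$ is never armed in $[1,n]$.

No window of length $6p_k$ with a period $\le p_k$ contains time $0$. So $S_k\cap[1,n]$ is the same in both runs and does not contain $1$. Hence scale $k$ is armed at the same times of $[1,n]$ in both runs.

All transition probabilities after time $7p_{k-1}$ therefore agree. The letter $a$ has conditional probability at least $1/12$. ∎

Let $\mu$ be a weak limit point of $\frac1m\sum_{j<m}\Phi\circ T^{-j}$. It is invariant. Summing Lemma 8 over prefixes and passing to the limit gives
$$\mu(vu)\le D_n\mu(v)\Phi(u),\qquad\sum_a\mu(vau)\ge D_n^{-1}\mu(v)\Phi(u).$$
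With $v$ empty, this gives
$$D_n^{-1}\Phi(u)\le\mu(u)\le D_n\Phi(u).\tag{6.2}$$
Let $P$ be the time reversal of $\mu$. It has full support, and for $|u|=n$,
$$P(uv)\le D_n^2P(u)P(v),\qquad\max_aP(uav)\ge(4D_n^2)^{-1}P(u)P(v).$$
So UD and SLD hold with $\tau_n\equiv1$ and $C_n=4D_n^2$.

### 6.3 Oscillation

Let $E_{n,d}$ be the event that $x_1^{n+d}$ has period $d$. Then $\{R_n\le2n\}=\bigcup_{d\le2n}E_{n,d}$. Periodicity is invariant under reversal, so (6.2) gives
$$\delta_n=\frac1n\log\max_{d\le2n}\Phi(E_{n,d})+o(1).$$

**Along $n=p_{k+1}$.** Let $d=6p_k=o(n)$. Let $w\in\{0,1\}^d$ be cube-free, for example a prefix of the Thue–Morse word. Let $y$ be the prefix of $www\cdots$ of length $n+d$.

For $j\le k$, a window of $y$ of length $6p_j$ consists of at most two factors of $w$, one of which has length at least $3p_j$. As $w$ is cube-free, the window has no period $\le p_j$. For $j>k$ we have $6p_j>|y|$. So no scale is ever active, and $\Phi(y)=3^{-n-d}$. Thus
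$$\liminf_k\delta_{p_{k+1}}\ge-\log3.\tag{6.3}$$

**Along $n=14p_k$.** By (6.1), a word $y$ of length at most $3n$ has at most $\sum_j|y|/(4p_j)\le n/1000$ breaks. Let $m(y)$ be the number of times at which some scale is active. Then
$$\Phi(y)\le4^{n/1000}\,2^{-m(y)}\pi(y).\tag{6.4}$$
For $s\ge2$ we have $\sum_a\pi(a)^s\le\frac56\,3^{1-s}$. Splitting the positions into residue classes modulo $d$ gives
$$\pi(E_{n,d})\le3^{-n}(5/6)^{\min(d,n)}.$$
Therefore, for $p_k<d\le2n$,
$$\Phi(E_{n,d})\le4^{n/1000}\,3^{-n}(5/6)^{n/14}.\tag{6.5}$$

Now let $d\le p_k$. On $E_{n,d}$, scale $k$ is armed at every time in $(n/2,n]$. At such a time the smallest alert scale is either active, or alert but not armed.

If $j$ is alert but not armed at $t$, membership in $S_j$ changes within $[t-r_j,t]$. Each entry into $S_j$ is preceded by at least $4p_j$ positive times outside $S_j$. So there are at most $n/(2p_j)$ changes up to time $n$, and each accounts for at most $r_j$ times $t$.

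Hence $m(y)\ge n/2-\sum_jnr_j/(2p_j)\ge n/4$ on $E_{n,d}$. Since $2^{-1/4}<(5/6)^{1/14}$, inequality (6.4) shows that (6.5) holds for these $d$ too. Thus
$$\limsup_k\delta_{14p_k}\le-\log3+\frac{\log4}{1000}-\frac{\log(6/5)}{14}<-\log3-0.01.$$
Together with (6.3), this shows that $\delta_n$ does not converge. Theorem 1(c) completes the proof. ∎

## 7. Proof of Theorem 4

Equip the fully supported invariant measures on $\{0,1\}^{\mathbb N}$ with the projective distance of [TU],
$$\operatorname{dist}(P,P')=\sup_u\frac1{|u|}\left|\log\frac{P(u)}{P'(u)}\right|.$$
This metric is complete, since a Cauchy sequence converges on each cylinder to a positive limit.

Let $\mathcal B$ be the set of *quasi-Bernoulli* measures, meaning those with $K^{-1}\le P(uv)/(P(u)P(v))\le K$ for some $K$ and all $u,v$. Let $\mathcal U$ be the open ball of radius $1/10$ around the fair coin measure, inside the closure of $\mathcal B$. Every $P\in\mathcal U$ satisfies
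$$e^{-0.8|u|}\le P(u)\le e^{-|u|/2}.\tag{7.1}$$

We use Cuneo's theorem [Cu, Theorem 1.2]. Write $S_n\varphi=\sum_{i<n}\varphi\circ T^i$, and let $f_n$ be continuous functions. Suppose that either $\|f_{n+m}-f_n-f_m\circ T^n\|_\infty$ is bounded, or $\inf_\varphi\limsup\frac1n\|f_n-S_n\varphi\|_\infty=0$, the infimum being over continuous $\varphi$. Then $\|f_n-S_n\varphi\|_\infty=o(n)$ for some continuous $\varphi$.

Take $f_n=\log P(x_1^n)$. The first case shows that measures in $\mathcal B$ are weak Gibbs. The second then shows that all measures in $\mathcal U$ are.

With $Q=P$, consider the conditions
$$P(R_n\le e^{n/4})<e^{-n/5},\qquad\Pr(W_n>e^{0.9n})<e^{-n},\tag{i$_n$}$$
$$P(V_n\le n^2)>n^{-3},\qquad\Pr(W_{n^2}>e^{n^2})>e^{-2n}.\tag{ii$_n$}$$
Each involves finitely many cylinders, and so defines an open set of measures.

Every $P\in\mathcal B\cap\mathcal U$ satisfies (i$_n$) for all large $n$. Indeed, $P(R_n=j)\le Ke^{-n/2}$ for all $j$, by the argument of §4.3. The second inequality follows from Lemma 7 and (7.1).

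**Lemma 9.** *For $P\in\mathcal B\cap\mathcal U$ there are $P^{(n)}\in\mathcal B$ with $\operatorname{dist}(P^{(n)},P)\to0$ such that $P^{(n)}$ satisfies* (ii$_n$) *for all large $n$.*

*Proof.* Put $m=\lceil e^{n^2}\rceil$ and $M=mn^2$. A *group* consists of $n$ words of length $n$. The first $n-1$ are independent, with law $P_n$ conditioned on being different from $0^n$. The last is a copy of the first.

A *special block* consists of $m$ independent groups. The two types of *plain block* have laws $P_M$ and $P_{M+1}$. Let $P'=P^{(n)}$ be the stationary version of a concatenation of independent blocks, the three types being equally likely.

*Distance to $P$.* Condition on the positions and types of the blocks. The boundaries of the plain blocks and of the length-$n$ words cut a window of length $|u|$ into at most $|u|/n+2$ pieces.

Discard the pieces lying in a copy whose original meets the window. There are at most $|u|/(n(n-2))$ of them, and each corresponding factor of $u$ has $P$-measure at least $e^{-n}$. The remaining pieces are independent, and each spells a given word $y$ with probability at most $2P(y)$. On the other hand, all blocks meeting the window are plain with probability at least $2^{-|u|/M-2}$. Hence
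$$(2K)^{-|u|/M-2}\le\frac{P'(u)}{P(u)}\le(2K)^{|u|/n+2}e^{|u|/(n-2)}.$$
For fixed $u$, the window is a single piece with probability tending to $1$. Since $P(0^n)\to0$, we get $P^{(n)}(u)\to P(u)$. These two facts give $\operatorname{dist}(P^{(n)},P)\to0$. In particular $P'$ satisfies (7.1) for large $n$.

*Condition* (ii$_n$). A group starts at position $1$ with probability $m/(3M+1)\ge1/(4n^2)$, and then $V_n\le n^2$.

A special block contains no $0^{2n}$. With probability tending to $1/3$, the word $y_1^{m+2n}$ lies in one special block. Independently, $x$ begins with $0^{2n}$ with probability at least $e^{-1.6n}$. On both events, $W_{n^2}>m$.

*Membership in $\mathcal B$.* Here constants may depend on $n$. Start a block at position $1$. Let $\rho(u)$ be the probability of spelling $u$ and having a block boundary at its end. Then $\rho(uv)\ge\rho(u)\rho(v)$ and $P'(u)\ge\rho(u)/(M+1)$. Using plain blocks, $\rho(u)>0$ whenever $|u|\ge M^2$.

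Let $|u|\ge4M^2$. Any occurrence of $u$ has block boundaries splitting it as $au'b$, with $M^2\le|a|,|b|\le M^2+M$. For each such splitting,
$$\rho(u')\le\frac{\rho(u)}{\rho(a)\rho(b)}=O(\rho(u)).$$
Summing over the splittings gives $P'(u)\asymp\rho(u)$. If also $|v|\ge4M^2$, splitting both words and using independence of the blocks gives $P'(uv)\asymp\rho(u)\rho(v)$.

Thus $P'(uv)\asymp P'(u)P'(v)$ for long words. If one word is short, the upper bound follows from $P'(uv)\le\min\{P'(u),P'(v)\}$. The lower bound follows by extending each short word outwards to length $4M^2$. ∎

For each $k$, the measures satisfying (i$_n$) for some $n\ge k$ form an open dense subset of $\mathcal U$. By Lemma 9, so do those satisfying (ii$_n$) for some $n\ge k$. By Baire's theorem, some $P\in\mathcal U$ satisfies each condition infinitely often. This measure is weak Gibbs.

Under any LDP, the upper exponential rate of the probability of a closed set is at most the lower exponential rate for any open set containing it. This fails for all three sequences.

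- For $\frac1n\log R_n$ and $\frac1n\log V_n$, the two conditions and (4.2) show that $[0,\frac1{10}]$ has upper rate $0$, while $(-\infty,\frac15)$ has lower rate at most $-\frac15$.
- For $\frac1n\log W_n$, the set $[1,\infty)$ has upper rate $0$, while $(0.9,\infty)$ has lower rate at most $-1$. ∎
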